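# An exact law for time-reversed entropy as a chaos indicator in non-integrable systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The time-reversed Shannon entropy (TRSE) and the time-reversal mutual information (TRMI) detect chaos by integrating an orbit forward and backward and comparing the two binned records. Their support so far is numerical and heuristic. We derive the small-error limit of this comparison. Let $\epsilon$ be the error size, $\tau\ln(1/\epsilon)$ the run length, $\lambda$ the largest Lyapunov exponent, and $R$ the conditional entropy of the forward record given the backward one. For bounded orbits in analytic stationary axisymmetric spacetimes, with $k$ bins of $\cos\theta$, we prove
$$\frac{R}{\ln k}\longrightarrow\max\Big\{0,\;1-\frac1{\tau\lambda}\Big\}$$
in Liouville probability, as $\epsilon\to0$ and then $k\to\infty$. No ergodicity, uniform hyperbolicity or mixing rate is assumed. The same threshold $\tau\lambda=1$ holds for every ergodic measure of positive entropy, including those on chaotic sets of zero volume. With random errors at every step, trapped chaotic orbits remain separated from invariant tori up to run lengths $o(\epsilon^{-2/3})$. On the logarithmic time scale TRSE itself tends to zero on both kinds of orbit, and TRMI decays as the inverse of the run length. The results apply to magnetized Kerr spacetime and to Schwarzschild–Melvin photons.

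## 1 Introduction

Entropy entered physics as a measure of irreversibility. Clausius used it to give thermal processes a direction [1], and Boltzmann traced that direction to the counting of microscopic states. Loschmidt objected that a mechanical motion can always be run backward. Shannon's entropy [2] and Pesin's theory of unstable motion [3] make the usual reply quantitative: a reversal needs information, and a chaotic orbit uses up any finite supply of it.

Orbits around black holes are a natural setting for this idea, since an external magnetic field can make them chaotic [4, 5]. Cao, Huang and Zhang diagnosed such chaos through entropy fluctuations [6] and through the mutual information of a particle pair (MIPP) [7]. Cao, Chen and Zhang then proposed TRSE, the entropy difference between a forward and a backward run [8]. Most recently they introduced TRMI, built from the joint histogram of the two runs [9]. They found numerically that it decays on a time proportional to $\ln(1/\epsilon)$ and explained this by a Gaussian estimate. A related indicator based on turning points has proved bounds on tori, but its chaotic side assumes a central limit theorem [10].

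Time reversal also underlies the reversibility error method, whose theory is based on linear response [11], and the classical Loschmidt echo, for which the time scale $\lambda^{-1}\ln(1/\epsilon)$ is familiar [12]. The closest rigorous results concern ensembles. Logarithmic dissipation times are known for exponentially mixing maps [13], with exact constants for linear toral automorphisms [14]. Fidelity decay is known under assumptions on the decay of correlations [15].

Two difficulties remain. First, growth of a small error does not imply that two binned records become independent. Relativistic systems have mixed phase spaces, for which no mixing rate is available. Second, only the polar angle is recorded, and one must show that this coordinate sees the chaos. We resolve both and obtain the limiting value of the indicator on a single forward–backward run.

In Section 2 we describe the orbits, their polar distributions and the indicators. In Section 3 we state and prove the limit laws and apply them to the Kerr and Schwarzschild–Melvin geometries. Section 4 summarizes the results and their limits.

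## 2 Background: from bounded orbits to joint histograms

### 2.1 Reduction of the Hamiltonian system

Consider the metric and potential
$$ds^2=-\alpha^2dt^2+g_{\phi\phi}(d\phi-\omega\,dt)^2+g_{rr}dr^2+g_{\theta\theta}d\theta^2,\qquad A=A_tdt+A_\phi d\phi,$$
with coefficients analytic in $(r,\theta)$ outside the horizon and off the axis. Take a particle of mass $m_0$, charge $q$ and angular momentum $L_z$, or a photon with $L_z\neq0$. Its motion in coordinate time is generated by the energy
$$\mathcal H=V_0+\alpha\sqrt{m_0^2+\frac{(L_z-qA_\phi)^2}{g_{\phi\phi}}+\frac{p_r^2}{g_{rr}}+\frac{p_\theta^2}{g_{\theta\theta}}},\qquad V_0=-qA_t+\omega(L_z-qA_\phi).\tag{1}$$
Hamilton's equations give $\dot\theta=\alpha^2p_\theta/[g_{\theta\theta}(\mathcal H-V_0)]$, and $\partial\mathcal H/\partial p_r\ne0$ when $p_r\neq0$. Hence
$$(r,\theta,\dot\theta,\mathcal H)\ \text{are local coordinates wherever }p_r\ne0.\tag{2}$$
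The same is true for the usual quadratic Hamiltonian in proper time, which may be used instead.

Let $\Omega$ be a compact invariant set in this phase space. We call $\Omega$ a *trap* if $\Omega=U\cap\{\mathcal H\le E_1\}$ for some open set $U$ and some $E_1$. We place a neighbourhood of $\Omega$ in a periodic box and extend $\mathcal H$ and the bins to the box. Section 3.2 checks that the extension does not affect the results.

The general theorems hold for any smooth Hamiltonian on a flat torus $\mathbb T^{2d}$. The sampling interval is the unit of time, $F$ is the time-one map, and $G=F^{-1}$. A constant $K\ge2$ bounds the first and second derivatives of $F$ and $G$. Normalized Liouville measure is denoted by $\mathrm{vol}$.

### 2.2 Probability distributions of regular and chaotic orbits

Let $\mu$ be an $F$-invariant probability measure and $\mathcal I$ the $\sigma$-algebra of invariant sets. Write $\bar\psi=\mathbb E[\psi\mid\mathcal I]$ for the time average of $\psi$. The largest Lyapunov exponent is
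$$\lambda(x)=\lim_{n\to\infty}n^{-1}\ln\|DF^n(x)\|.$$
Since $F$ is symplectic, $G$ has the same exponent almost everywhere (a.e.).

Write $x\sim x'$ if $x=x'$, or if
$$\lambda(x)=\lambda(x')>0\quad\text{and}\quad\limsup_{n\to\infty}n^{-1}\ln d(F^nx,F^nx')\le-\lambda(x).\tag{3}$$
Let $\mathcal S$ consist of the sets whose indicators are constant on each equivalence class, after removal of a null set. This $\sigma$-algebra is $F$-invariant. It contains $\mathcal I$, because forward time averages of continuous functions are constant on classes.

Divide phase space into $k$ bins with $\mu$-null boundaries. Let $e(x)\in\mathbb R^k$ be the indicator vector of the bin containing $x$. With $H$ the Shannon entropy, put
$$p=\bar e,\qquad \pi=\mathbb E[e\mid\mathcal S],\qquad \eta=H(\pi).\tag{4}$$
Thus $p$ is the long-time histogram of the orbit, and $\eta$ is the uncertainty in the bin that remains when $\mathcal S$ is known. Jensen's inequality gives $\bar\eta\le H(p)\le\ln k$. On $\{\lambda=0\}$ the classes are points, so $\pi=e$ and $\eta=0$. We call $\mathcal M=\{\overline{|\pi-p|}=0\}$ the *mixing set*.

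For two degrees of freedom we use three published facts.

* At a.e. non-equilibrium point with $\lambda>0$, the exponents are $(\lambda,0,0,-\lambda)$. The class (3) is then the stable curve [3, 16]. We write $v^s,v^u$ for the stable and unstable directions.
* Stable and unstable manifolds define the same $\sigma$-algebra modulo null sets, namely the Pinsker algebra [17, Part I, Theorem B].
* The conditional measures on these curves are absolutely continuous for $\mathrm{vol}$ [3]. They have no atoms for an ergodic measure of positive entropy [17, Part II].

In particular $\mathcal M$ contains every Bernoulli component. This includes each chaotic Liouville component on which the flow is weakly mixing [3, 18].

**Proposition 1.** *For the system (1), use $k$ equal bins of $u=\cos\theta\in[-1,1]$, and let $k\to\infty$.*

*(i) If $\mu$ is an ergodic flow-invariant measure on $\Omega$ with positive entropy, then $\eta\to\infty$ and $\bar\eta\to\infty$ a.e.*

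*(ii) If $\mu=\mathrm{vol}$, then $\eta\to\infty$, $\bar\eta/\ln k\to1$ and $H(p)/\ln k\to1$ a.e. on $\Omega\cap\{\lambda>0\}$.*

*Proof.* The set $\{p_r=0\}$ is null. This is clear for $\mathrm{vol}$. If it failed in case (i), analyticity and ergodicity would force $p_r\equiv0$ and $r$ constant. The motion would then have one degree of freedom and zero entropy.

Next we show that
$$d\theta(v^s)=d\theta(v^u)=0\quad\text{holds only on a null set}.\tag{5}$$
Transport $v^s$ by the linearized flow. The time derivative of $d\theta(v^s)$ is $d\dot\theta(v^s)$. Simple zeros are isolated, so the set where $d\theta(v^s)=0\neq d\dot\theta(v^s)$ meets each orbit at countably many times. By flow invariance and Fubini's theorem this set is null. Also $d\mathcal H(v^s)=0$, since this quantity is conserved while $v^s$ contracts. The same holds for $v^u$. At a.e. point of the set in (5), therefore, $d\theta$, $d\dot\theta$ and $d\mathcal H$ all annihilate a plane in a four-dimensional space. This contradicts (2), and (5) follows.

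Let $\nu_x$ be the conditional law of $u$ given $\mathcal S$. Off a null set, it is constant along stable curves and along unstable curves. In case (i) let $S_x$ be its set of atoms, which is countable. In case (ii) let
$$S_x=\Big\{c:\ \limsup_{\delta\to0}\nu_x([c-\delta,c+\delta])/\delta=\infty\Big\},$$
which has Lebesgue measure zero. Put $Z=\{x\in\Omega:\lambda(x)>0,\ u(x)\in S_x\}$.

On a stable curve, $u$ is a local diffeomorphism wherever $du(v^s)\ne0$. The points of $Z$ with $du(v^s)\neq0$ thus form a countable subset of the curve in case (i), and a subset of zero length in case (ii). In both cases their conditional measure is zero. So $d\theta(v^s)=0$ a.e. on $Z$, and likewise $d\theta(v^u)=0$. By (5), $Z$ is null.

Let $b_k(x)$ be the $\nu_x$-probability of the bin containing $x$. We have shown that $b_k\to0$ in case (i), where also the bin boundaries are null, and that $b_k(x)\le C(x)/k$ in case (ii). Since $\eta=\mathbb E[-\ln b_k\mid\mathcal S]$, the claims follow from the conditional Fatou lemma and $\bar\eta\le H(p)\le\ln k$. ∎

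### 2.3 Comments on TRSE, TRMI and MIPP

Let $x_0,\dots,x_N$ be the forward run and $y_N,\dots,y_0$ the backward run. All kicks $\xi,\xi_n,\xi_n'$ below are independent of each other and of $x_0$. They have mean zero and a fixed density supported in the unit ball. We treat two protocols.

**Protocol A (one kick).** The point $x_0$ has any invariant law $\mu$, and
$$x_n=F^nx_0,\qquad y_N=x_N+\epsilon\xi,\qquad d(y_n,Gy_{n+1})\le\epsilon.$$
The backward errors may be arbitrary measurable functions of $y_N$. This models the controlled perturbation of [9], with any sufficiently accurate backward integrator.

**Protocol B (errors at every step).** Here $\mu=\mathrm{vol}$, and
$$x_{n+1}=Fx_n+\epsilon\xi_n,\qquad y_N=x_N,\qquad y_n=G(y_{n+1}-\epsilon\xi_n').$$
This is the procedure of [8], with round-off modelled as noise in the manner of [11].

The joint histogram is
$$J=\frac1N\sum_{n=0}^{N-1}e(x_n)\otimes e(y_n),$$
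with forward and backward marginals $p^f$ and $p^b$. The two conditional entropies are
$$R=H(J)-H(p^b),\qquad R'=H(J)-H(p^f).$$
The indicators of [8, 9] are
$$\Delta H=H(p^f)-H(p^b)=R-R',\qquad \mathrm{TRMI}=1-\frac{R}{H(p^f)}.\tag{6}$$
TRSE is a signed logarithm of $\Delta H$; when we speak of its limit we mean that of $\Delta H$. MIPP is the mutual information divided by $H(J)$, computed for two neighbouring forward orbits.

As a function of $J$, the entropy $R$ is continuous and concave. It vanishes on diagonal matrices and equals $H(\pi)$ on a product matrix with first factor $\pi$.

## 3 The exact law of time-reversed entropy

### 3.1 Formulation of the results

Put $\ell=\ln(1/\epsilon)$. For random quantities, limits and $o(1)$ are in probability as $\epsilon\to0$. They persist if $x_0$ is drawn from any density with respect to $\mu$. The functions $\lambda$, $p$ and $\bar\eta$ are evaluated at $x_0$.

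**Theorem 1.** *Let $N=\lfloor\tau\ell\rfloor$ with $\tau>0$, and put $s=\min\{1,1/(\tau\lambda)\}$. In both protocols, and for any number of degrees of freedom, $p^f\to p$ and the following hold.*

*(a) On $\{\tau\lambda\le1\}$, $J\to\operatorname{diag}p$ and $R\to0$.*

*(b) In all cases,*
$$(1-s)\bar\eta-o(1)\le R\le(1-s)H(p)+\ln2+o(1).\tag{7}$$

*(c) On the mixing set,*
$$J-p\otimes p^b\to s\,(\operatorname{diag}p-p\otimes p).\tag{8}$$

*(d) In protocol B, and in protocol A with $\mu=\mathrm{vol}$ and an exact backward run, $p^b\to p$. Hence $\Delta H\to0$, and on the mixing set*
$$R\to\sum_jp_j\,H\big(s\,\mathbf e_j+(1-s)p\big),\tag{9}$$
*where $\mathbf e_j$ is the $j$th unit vector.*

By a *regular torus* we mean a smooth invariant Lagrangian torus on which the flow is linear in suitable smooth angles. Liouville tori and smooth KAM tori are examples.

**Theorem 2.** *Let $N/\ell\to\infty$.*

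*(a) In both protocols, $R\ge N^{-1}\sum_{n<N}\eta(x_n)-o(1)$. For any measurable set $C$ and $0<\gamma<\Gamma$,*
$$\limsup_{\epsilon\to0}\mathbb P(x_0\in C,\ R\le\gamma)\le\mu(C\cap\{\eta<\Gamma\})+\gamma/\Gamma.\tag{10}$$

*(b) On any measurable set of points lying on regular tori, $R\to0$, provided $N=o(\epsilon^{-1/2})$ in protocol A or $N=o(\epsilon^{-2/3})$ in protocol B.*

In curved spacetime these theorems take the following form.

**Theorem 3.** *Consider the system (1), with $k$ equal bins of $\cos\theta$.*

*(a) Let $\mu=\mathrm{vol}$ and $N=\lfloor\tau\ell\rfloor$. In both protocols, for every $\delta>0$,*
$$\lim_{k\to\infty}\limsup_{\epsilon\to0}\ \mathbb P\Big(x_0\in\Omega,\ \Big|\frac R{\ln k}-(1-s)\Big|>\delta\Big)=0.\tag{11}$$
*In the same sense, $\mathrm{TRMI}\to s$ on $\Omega\cap\{\lambda>0\}$.*

*(b) Let $\Omega$ be a trap, and use protocol B with $\ell\ll N\ll\epsilon^{-2/3}$. Then $R\to0$ on regular tori for every $k$, while*
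$$\lim_{k\to\infty}\limsup_{\epsilon\to0}\ \mathbb P(x_0\in\Omega,\ \lambda>0,\ R\le1)=0.$$

*(c) Let $\mu$ be any ergodic flow-invariant measure on $\Omega$ with positive entropy, and use protocol A with $N=\lfloor\tau\ell\rfloor$. If $\tau\lambda\le1$, then $R\to0$. If $\tau\lambda>1$, then $\lim_{k\to\infty}\limsup_{\epsilon\to0}\mathbb P(R\le1)=0$.*

### 3.2 Derivation

Count time from the turning point: $z_n=x_{N-n}$ and $w_n=y_{N-n}$. In both protocols $(z_n)$ is stationary with law $\mu$, and $z$ and $w$ are conditionally independent given $w_0$.

For protocol A this is immediate. In protocol B, the map $x_0\mapsto x_N$ preserves volume for each fixed sequence of kicks. Hence $x_N$ is uniform and independent of the kicks. Given $z_0=w_0$, the sequences $z$ and $w$ are then independent copies of one Markov chain, with transition operator
$$Pf(v)=\mathbb E f(G(v-\epsilon\xi)).$$
Its adjoint $P^*g(v)=\mathbb Eg(Fv+\epsilon\xi)$ describes the forward run.

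We first show that the orbit is retraced up to time $\ell/\lambda$.

**Lemma 1.** *For a.e. $z$ and every $t>0$ with $t\lambda(z)<1$, the following holds. If $d(v_0,z)\le K\epsilon$ and $d(v_{n+1},Gv_n)\le K\epsilon$, then $\max_{n\le t\ell}d(v_n,G^nz)\to0$, uniformly over such sequences.*

*Proof.* By Kingman's theorem, $m^{-1}\ln\|DG^m\|\to\lambda$ in $L^1$. Its Birkhoff average under $G^m$ therefore also tends to $\lambda$ in $L^1$, and a.e. along a subsequence. Choose $\delta>0$ with $t(\lambda(z)+3\delta)<1$. Then choose $m$ for which this average at $z$ is less than $\lambda(z)+\delta$.

There is $\rho>0$ such that $\|DG^m\|$ varies by a factor at most $e^{\delta m}$ over distances at most $\rho$. Put $D_i=d(v_{im},G^{im}z)$. As long as $D_i\le\rho$,
$$D_{i+1}\le e^{\delta m}\|DG^m(G^{im}z)\|\,D_i+C_m\epsilon.$$
Each multiplier is at least $1$, so
$$D_i\le C(z)(i+1)\,\epsilon\,e^{(\lambda+3\delta)im}.\tag{12}$$
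This tends to zero uniformly for $im\le t\ell$, which closes the induction. Intermediate times cost a constant factor. ∎

**Lemma 2.** *Let $\psi$ be bounded and measurable, and let $C>0$. The following quantities tend to zero in $L^1$.*

*(i) $\mathbf 1_{\{t\lambda(z_0)<1\}}\,[\psi(z_n)-\psi(G^nz_0)]$, uniformly in $n\le t\ell$.*

*(ii) $\bar\psi(z_n)-\bar\psi(z_0)$, uniformly in $n\le C\ell$.*

*(iii) $|W|^{-1}\sum_{n\in W}\psi(z_n)-\bar\psi(z_0)$, for intervals $W\subset[0,C\ell]$ with $|W|\to\infty$.*

*Proof.* For continuous $\psi$, (i) follows from Lemma 1 and dominated convergence. It extends by $L^1$ approximation, since $z_n$ and $G^nz_0$ both have law $\mu$.

Fix $t_0<1/\ln K$, so that $t_0\lambda<1$ everywhere. Part (i) gives (ii) for $n\le t_0\ell$. By stationarity we may repeat this a bounded number of times, which gives (ii) in general.

For (iii), cut $W$ into blocks of fixed length $m$. By (i) and stationarity, the average over a block starting at $n$ is $m^{-1}\sum_{j<m}\psi(G^jz_n)+o(1)$. By the ergodic theorem this is close to $\bar\psi(z_n)$ in $L^1$ when $m$ is large. Now apply (ii). ∎

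The next lemma is Coudène's form of the Hopf argument [19]. It takes the place of a mixing rate.

**Lemma 3.** *Let $h_j$ be uniformly bounded functions. Suppose that, off a null set, $h_j(x)-h_j(x')\to0$ whenever $x\sim x'$. Then $\int fh_j\,d\mu\to0$ for every bounded $f$ with $\mathbb E[f\mid\mathcal S]=0$.*

*Proof.* Let $\psi$ be a weak $L^2$ limit of a subsequence. By the Banach–Saks theorem, suitable Cesàro means of a further subsequence converge to $\psi$ a.e. Their upper limit is constant on classes, so $\psi$ is $\mathcal S$-measurable and $\int f\psi\,d\mu=0$. ∎

We can now show that memory is lost as soon as retracing stops.

**Lemma 4.** *Let $f$ be bounded and supported in $\{t\lambda>1\}$, with $\mathbb E[f\mid\mathcal S]=0$. Then $\|\mathbb E[f(z_n)\mid w_0]\|_1\to0$, uniformly in $n\ge t\ell$.*

*Proof.* Translations are continuous in $L^1$. Hence, uniformly in $|g|\le1$,
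$$\mathbb Eg(v+\epsilon\xi)-\mathbb Eg(v'+\epsilon\xi)\to0\qquad\text{if }d(v,v')=o(\epsilon).\tag{13}$$

*Protocol A.* Take any sequence $n=n(\epsilon)\ge t\ell$, and let $g$ be the sign of the conditional expectation. The norm equals $\int f\cdot(h\circ F^n)\,d\mu$, where $h(v)=\mathbb Eg(v+\epsilon\xi)$. If $x\sim x'$ and $t\lambda(x)>1$, then $d(F^nx,F^nx')=o(\epsilon)$ by (3). By (13), Lemma 3 applies to $\mathbf 1_{\{t\lambda>1\}}\,h\circ F^n$.

*Protocol B.* The norm is $\|P^nf\|_1$, which does not increase with $n$. The set $\{t\lambda>1\}$ is covered by the invariant sets
$$\{a\lambda<1<b\lambda,\quad 2(b-a)\ln K<a\lambda\},\qquad 0<a<b<t\ \text{ rational}.\tag{14}$$
By linearity and $L^1$ contraction, we may assume that $f$ is supported in an invariant subset $D$ of one of them. Put $n_1=\lfloor a\ell\rfloor$ and $n_2=\lfloor b\ell\rfloor-n_1$.

Use Lemma 2(i) on $D$, and Lemma 2(ii) for $\mathbf 1_D$ off $D$. They give $\|P^{n_1}f-f\circ G^{n_1}\|_1\to0$. Therefore, for some $g$ with $|g|\le1$,
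$$\|P^{n_1+n_2+1}f\|_1=\int f\cdot(h\circ F^{n_1})\,d\mu+o(1),\qquad h=(P^*)^{n_2+1}g.\tag{15}$$

Let $\Phi_n(v,\sigma)$ be the forward run from $v$ with kicks $\sigma\epsilon\xi_j$, where $0\le\sigma\le1$. The chain rule gives
$$\|\partial_v\Phi_n\|\le K^n,\qquad|\partial_\sigma\Phi_n|\le\epsilon K^n,\qquad\|\partial_v\partial_\sigma\Phi_n\|\le\epsilon K^{2n}.$$
The last bound follows by induction from $K\cdot\epsilon K^{2n}+K\cdot K^n\cdot\epsilon K^n\le\epsilon K^{2n+2}$. Integrating it in $v$ and $\sigma$ yields
$$d\big(\Phi_n(v,1),\Phi_n(v',1)\big)\le d(F^nv,F^nv')+\epsilon K^{2n}d(v,v').\tag{16}$$

Take $x\sim x'$ in $D$, and set $v=F^{n_1}x$, $v'=F^{n_1}x'$ and $n=n_2$. By (3), the right side of (16) is at most
$$\epsilon^{\,b\lambda-o(1)}+\epsilon^{\,1+a\lambda-2(b-a)\ln K-o(1)},$$
which is $o(\epsilon)$ by (14). The bound is uniform in the kicks and survives one more application of $F$. Applying (13) to the last kick gives $h(v)-h(v')\to0$. Lemma 3, applied to $\mathbf 1_D\,h\circ F^{n_1}$, shows that (15) tends to zero. ∎

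The last lemma passes from expectations to a single run.

**Lemma 5.** *Let $f$ be as in Lemma 4, and let $g_n$ be functions of the backward run with $|g_n|\le1$. For intervals $W\subset[t\ell,N]$ with $|W|\to\infty$,*
$$|W|^{-1}\sum_{n\in W}f(z_n)g_n\to0\quad\text{in }L^1.$$

*Proof.* Put $c_j=\mathbb E[f\cdot(f\circ G^j)\mid\mathcal S]$. By invariance of $\mathcal S$,
$$\|c_j\|_1=\int f\,\sigma_j\,(f\circ F^j)\,d\mu$$
for an $\mathcal S$-measurable sign $\sigma_j$. Approximate the last factor $f$ in $L^1$ by a continuous function. Lemma 3 then gives $\|c_j\|_1\to0$ as $j\to\infty$.

For fixed $j\geq0$, Lemma 2(i) and stationarity let us replace $f(z_{n+j})$ by $f(G^jz_n)$. Apply Lemma 4 to $f\cdot(f\circ G^j)-c_j$ and use conditional independence. Uniformly in $n\ge t\ell$, we obtain
$$\big|\mathbb E[f(z_n)f(z_{n+j})g_ng_{n+j}]\big|\le\|c_j\|_1+o(1).$$
An average over $m$ consecutive terms therefore has mean square at most $\frac2m\sum_{j<m}\|c_j\|_1+o(1)$. Cut $W$ into such blocks, let $\epsilon\to0$, and then let $m\to\infty$. ∎

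**Proof of Theorem 1.** By Lemma 2(ii), bounded invariant functions may be evaluated at $z_0$ in place of $x_0$. Lemma 2(iii) gives $p^f\to p$.

Fix an integer $Q$, put $t_j=j\tau/Q$, and consider the windows $W_j=(t_{j-1}\ell,t_j\ell]$.

On the event $t_j\lambda(z_0)<1$, Lemma 1 gives $d(z_n,w_n)\to0$ throughout $W_j$. Since $z_n$ has law $\mu$ and the bin boundaries are null, the fraction of mismatched bins tends to zero. By Lemma 2(iii), the joint histogram of this window tends to $\operatorname{diag}p$.

On the event $t_{j-1}\lambda(z_0)>1$, apply Lemma 5. Take for $f$ a component of $\mathbf 1_{\{t_{j-1}\lambda>1\}}(e-\pi)$, and for $g_n$ a component of $e(w_n)$. Together with Lemma 2(ii), this lets us replace $e(z_n)$ by $\pi(z_n)$ in the histogram of this window.

For each $z_0$, at most two windows belong to neither case. Letting $Q\to\infty$ gives
$$J=s\operatorname{diag}p+\frac1N\sum_{sN<n\le N}\pi(z_n)\otimes e(w_n)+o(1).\tag{17}$$
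The same windows and Lemma 2(iii) give, for bounded $\psi$,
$$\frac1N\sum_{sN<n\le N}\psi(z_n)=(1-s)\bar\psi(z_0)+o(1).\tag{18}$$

Part (a) is the case $s=1$ of (17).

Concavity of $R$, and (18) with $\psi=\eta$, give the lower bound in (7). For the upper bound, reveal which of the two terms in (17) a sample belongs to. This lowers the conditional entropy by at most $\ln2$. The first term then contributes zero. By (18) and $\bar\pi=p$, the second contributes at most $(1-s)H(p)+o(1)$.

On $\mathcal M$, equation (18) with $\psi=|\pi-p|$ and Lemma 2(ii) let us replace $\pi(z_n)$ by $p(z_0)$ in (17). The sum becomes $p\otimes(p^b-sp)+o(1)$, which proves (8).

In protocol B, $(z_0,w)$ has the same law as $(z_0,z)$, so $p^b\to p$. In the stated case of protocol A, $w_0$ is uniform and the ergodic theorem gives $p^b-p(w_0)\to0$. Continuity of translations in $L^1$ gives $p(w_0)-p(z_0)\to0$. Substituting $p^b\to p$ in (8) yields (9). ∎

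**Proof of Theorem 2.** (a) Apply Lemma 5 to $\mathbf 1_{\{t\lambda>1\}}(e-\pi)$ on $[t\ell,N]$. The omitted part of $e-\pi$ is supported in $\{0<\lambda\le1/t\}$, whose measure tends to zero as $t\to\infty$. Hence
$$J=\frac1N\sum_{n<N}\pi(x_n)\otimes e(y_n)+o(1),$$
and concavity gives the first claim.

For (10) we use the standard maximal inequality argument. Extend the forward run to length $2N$ and fix $\delta>\gamma/\Gamma$. Call $j$ *bad* if $\eta(x_j)\ge\Gamma$ but at most $\delta N$ of the points $x_j,\dots,x_{j+N-1}$ satisfy $\eta\ge\Gamma$. All bad indices in $[0,N)$ lie in the block beginning at the first of them, so there are at most $\delta N$. By stationarity, $0$ is bad with probability at most $\delta$.

If $\eta(x_0)\ge\Gamma$ and $0$ is not bad, then $R\ge\delta\Gamma-o(1)$, and $\delta\Gamma>\gamma$. Letting $\delta$ decrease to $\gamma/\Gamma$ proves (10).

(b) Weinstein's neighbourhood theorem [20] gives canonical coordinates $(\varphi,I)$ in which the torus is $I=0$. Invariance and linearity of the flow imply
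$$\mathcal H=\text{const}+\varpi\cdot I+O(|I|^2).$$
An exact step changes $I$ by $O(|I|^2)$ and $\varphi$ by $\pm\varpi+O(|I|)$.

In protocol B, choose $\rho$ with $\epsilon\sqrt N\ll\rho\ll1/N$, and stop the process if $|I|>\rho$. A kick changes $I$ by a martingale increment of size $O(\epsilon)$, plus $O(\epsilon^2)$. By Doob's inequality, the martingale is $O(\epsilon\sqrt N)=o(\rho)$ in probability over all $2N$ steps. The remaining terms sum to $O(N\rho^2+N\epsilon^2)=o(\rho)$. With probability tending to one the process is never stopped, and the total phase error is $O(N\rho+N\epsilon)=o(1)$.

In protocol A, choose $N\epsilon\ll\rho\ll1/N$ and sum the errors in absolute value. In both cases $\max_nd(x_n,y_n)\to0$. Since $x_n$ has law $\mu$, the off-diagonal part of $J$ tends to zero, and so does $R$. ∎

The error growth $\epsilon N^{3/2}$ used here goes back to Brouwer [21]; see also [11].

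**Proof of Theorem 3.** Parts (a) and (c) follow from Theorem 1(a,b), Proposition 1 and (6). For part (b), use Theorem 2 with $C=\Omega\cap\{\lambda>0\}$ and $\gamma=1$. Let $k\to\infty$ using Proposition 1(ii), and then let $\Gamma\to\infty$.

It remains to check that the extension to a periodic box is harmless.

In protocol A the forward run lies in $\Omega$. The accuracy of the backward run is used only while it is close to the forward run, so it may be continued by any rule after leaving a neighbourhood of $\Omega$. The exact backward run in Theorem 1(d) is not needed here.

In protocol B with $N=O(\ell)$, cut both runs into a bounded number of pieces of length at most $t_0\ell$. Apply Lemma 2(ii) to $\mathbf 1_\Omega$. With probability tending to one, every piece starts in $\Omega$ if $x_0$ does. Each piece then stays within $\epsilon K^{t_0\ell+2}\to0$ of an orbit in $\Omega$.

In a trap, each step changes $\mathcal H$ by a martingale increment $O(\epsilon)$, plus $O(\epsilon^2)$. Over $o(\epsilon^{-2})$ steps the maximal change tends to zero. A run starting with $\mathcal H<E_1$ therefore stays in $\Omega$ with probability tending to one. ∎

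The forward run in protocol A need not be exact. Suppose it has arbitrary errors below $\epsilon^\kappa$. On $\{\tau\lambda<\kappa-1\}$, estimate (12) for $F$ keeps it within $o(\epsilon)$ of the true orbit. By (13), Theorem 1 remains valid there, with no statistical assumption on round-off.

### 3.3 Consequences for the three indicators

**TRSE.** By Theorem 1(d), the terms $R$ and $R'$ in (6) have equal leading parts. On the logarithmic time scale $\Delta H$ thus tends to zero for regular and chaotic orbits alike, while $R$ keeps a finite gap. This is consistent with the scans of [8], which compare small values on a logarithmic axis.

In protocol B, exchanging $z$ and $w$ preserves their joint law and reverses the sign of $\Delta H$. Given the turning point, the two signs are exactly equally likely. In this model the sign cannot rank the complexity of the two time directions, as was suggested in [8].

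**TRMI.** For fine bins, Theorem 3(a) gives
$$\mathrm{TRMI}\simeq\min\Big\{1,\frac{\ln(1/\epsilon)}{\lambda N}\Big\}.\tag{19}$$
This curve reaches a level $\beta\in(0,1)$ at
$$N_\beta=\frac{\ln(1/\epsilon)}{\beta\lambda}.\tag{20}$$
This establishes the logarithmic scaling reported in [9] and fixes its constant. The Gaussian estimate there describes the spread at one instant. It gives a linear decay, in which $\beta$ affects only the intercept. The histogram, however, also contains the early samples that were retraced, and so $\beta$ changes the slope. In the limit considered here, a fit at $\beta=1/2$ returns $\lambda/2$.

On the mixing set, fine bins are unnecessary. If $p$ is not a point mass, the trace of (8) gives
$$\frac{\operatorname{tr}J-p^f\cdot p^b}{1-p^f\cdot p^f}\to\min\Big\{1,\frac1{\tau\lambda}\Big\}.\tag{21}$$
For $\tau\lambda>1$, one joint histogram with two occupied bins thus estimates $\lambda$ consistently.

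**MIPP.** Exchanging $F$ and $G$ in protocol A gives an orbit and a randomly displaced neighbour, both evolved forward. For two degrees of freedom this leaves $\mathcal S$ unchanged. MIPP therefore has the same threshold. For Liouville-distributed chaotic orbits, exact evolution and fine bins, it tends to $s/(2-s)$. This accounts for the agreement between pair and reversal methods observed in [8].

### 3.4 Validation in Kerr spacetime

Without an external field, the Carter constant separates the geodesic motion [22]. Almost every bound geodesic oscillates between simple turning points in $r$ and $\theta$, and so lies on a Liouville torus. Theorem 2(b) gives $R\to0$ for all $\ell\ll N\ll\epsilon^{-2/3}$ in protocol B.

Wald's potential $A_\mu=\frac B2(g_{\mu\phi}+2a\,g_{\mu t})$ [4] is analytic and has the form assumed in Section 2.1. Theorem 3 therefore holds for every spin $a$ and every field strength $B$. Parts (a) and (c) need no potential barrier: they apply to orbits that stay in any compact region outside the horizon and off the axis. Part (b) applies in each closed well of the effective potential.

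### 3.5 Application to Schwarzschild–Melvin photons

Set the black hole mass to one, and write $f=1-2/r$, $\varrho=r\sin\theta$ and $\Lambda=1+B^2\varrho^2/4$. For photons in Ernst's metric [23], equation (1) becomes
$$\mathcal H^2=f^2p_r^2+\frac f{r^2}p_\theta^2+V,\qquad V=\frac{L_z^2f\Lambda^4}{\varrho^2}.$$
Regions of bounded motion in this metric are studied in [24]. We need only the following sufficient condition: the set $\{r>3,\ \mathcal H\le E_1\}$ is a trap whenever
$$E_1^2<\frac{L_z^2}{27}\min\{1,64B^2\}.\tag{22}$$

Indeed, $V\ge L_z^2/27$ at $r=3$, so the set stays away from that radius. The inequality $(1+c)^4/c\ge256/27$, with $c=B^2\varrho^2/4$, gives $V\ge\frac{64}{27}B^2L_z^2f$, which bounds $r$ above. For $r\ge3$ we have $V\ge L_z^2/(3\varrho^2)$, which keeps the set away from the axis. The momenta are then bounded as well.

For $B=0.1$ and $L_z=4$, condition (22) holds for $E_1\le0.615$. The whole scan $0.561\le E\le0.61$ of [8] therefore lies in a trap, and all three parts of Theorem 3 apply to it.

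## 4 Conclusions

We have determined the small-error limit of the forward–backward entropy comparison. An orbit is retraced for a time $\lambda^{-1}\ln(1/\epsilon)$. After that time the backward run gives no information about the current forward bin beyond that contained in $\mathcal S$. In the spacetimes of Section 2.1 the polar angle always records this loss. The resulting law (11) covers regular and chaotic orbits together and needs no assumption on mixing. It shows that the conditional entropy underlying TRMI keeps the signal that cancels in TRSE, and it fixes the constant in the information-loss time.

The results have definite limits. They are asymptotic, with $\epsilon\to0$ taken before the bins are refined, and they give no convergence rate. Protocol B treats errors as independent. For runs much longer than $\ln(1/\epsilon)$, we make no claim about zero-exponent orbits that lie on no regular torus. We also do not prove that chaotic orbits occupy positive volume in these spacetimes; Theorem 3(c) applies whether or not they do.

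Looking ahead, convergence rates would say how many digits are needed in practice. Theorems 1 and 2 already hold for more degrees of freedom, so an analogue of Proposition 1 would extend the spacetime law to non-axisymmetric fields.
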